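\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill\rule{.5em}{1em}\medskip}
\newenvironment{rmk}{\medskip\noindent{\bf Remark}\ }{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fs}{\mathfrak s}

\begin{document}
\sloppy
\title{Finite covers, Yamabe invariant,\\ and Seiberg-Witten theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed K\"ahler surface of nonnegative Kodaira dimension, and let $N$ and $Z$ be closed oriented $4$-manifolds with nonnegative Yamabe invariant, where $b_2^+(N)=0$. We show that
$$Y(M\# N\# Z)=Y(M)$$
if $M$ has finite covers of arbitrarily large degree and $Z$ is spin, with residually finite fundamental group and vanishing second $L^2$-Betti number. The ordinary intersection form of $Z$ may have arbitrarily large $b_2^+$. We also prove $Y(M\# N)=Y(M)$ with no condition on $\pi_1(M)$ or $b_2^+(M)$.
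\end{abstract}

\section{Introduction}

The Yamabe invariant of a smooth closed $4$-manifold $X$ is
$$Y(X)=\sup_{[g]}\ \inf_{\tilde g\in[g]}\frac{\int_X s_{\tilde g}\,dV_{\tilde g}}{(\int_X dV_{\tilde g})^{1/2}},$$
where $[g]$ runs over conformal classes and $s$ is the scalar curvature. For a closed K\"ahler surface $M$ of Kodaira dimension $\kappa(M)\ge0$, LeBrun \cite{lb1,lb3} proved that
$$Y(M)=-4\sqrt2\pi\sqrt{K^2},$$
where $K$ is the canonical class of the minimal model.

Sung \cite{sung} showed that $Y(M\# N)=Y(M)$ if $b_2^+(N)=0$ and $Y(N)\ge0$, assuming $b_2^+(M)>1$ when $\kappa(M)>0$. Related results for sums of up to four surfaces are due to Ishida and LeBrun \cite{IL}. Ishida, Matsuo and Nakamura \cite{IMN} went beyond definite summands. If $b_2^+(M)>1$ or $M$ is an Enriques surface, they showed that one may also add copies of $S^2\times\Sigma$ and $S^1\times B$, where $\Sigma$ has positive genus and $B$ is a $3$-manifold with $Y(B)\ge0$. They use Nakamura's ${\rm Pin}^-(2)$-monopole invariant \cite{nak}, and their summands have $b_2^+=0$ with coefficients in a flat real line bundle.

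In these results the vanishing of an ordinary or twisted $b_2^+$ is what allows a monopole on $M$ to be glued to the added summand. Some condition is necessary, since summands $S^2\times S^2$ can make the invariant positive.

\begin{question}\label{ques}
Let $Y(Z)\ge0$, and suppose that $Z$ has finite covers whose $b_2^+$ is an arbitrarily small fraction of the degree. Is $Y(M\# Z)=Y(M)$?
\end{question}

\begin{defn}
A closed connected oriented $4$-manifold $Z$ is {\em negligible} if for every $\epsilon>0$ it has a finite spin cover $Z'$, of some degree $m$, with $b_2(Z')\le\epsilon m$.
\end{defn}

Our main result is the following.

\begin{thm}\label{th1}
Let $M$ be a closed K\"ahler surface with $\kappa(M)\ge0$ which has connected finite covers of arbitrarily large degree. Let $N$ be a smooth closed oriented $4$-manifold with $b_2^+(N)=0$, and let $Z$ be negligible. Then
$$Y(M\# N\# Z)\le Y(M),$$
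and equality holds if $Y(N)\ge0$ and $Y(Z)\ge0$.
\end{thm}

The condition on $M$ holds, for instance, if $b_1(M)>0$ or if $\pi_1(M)$ is infinite and residually finite. The condition on $Z$ can often be read off from the $L^2$-Betti number $b_2^{(2)}$ of the universal cover.

\begin{cor}\label{cor}
The conclusion of Theorem \ref{th1} holds for every closed oriented $Z$ with $b_2^{(2)}(Z)=0$ which satisfies one of the following:
\begin{itemize}
\item[(i)] $\pi_1(Z)$ is residually finite and some finite cover of $Z$ is spin;
\item[(ii)] a subgroup of finite index in $\pi_1(Z)$ is residually a finite $2$-group.
\end{itemize}
\end{cor}

Case (ii) has no spin hypothesis, and it applies whenever $\pi_1(Z)$ embeds in some $GL_k(\Z)$. In Section \ref{examples} we give negligible manifolds of positive scalar curvature with $b_2^+(Z;\ell)>0$ for \emph{every} flat real line bundle $\ell$. The gluing arguments of \cite{sung,IMN} do not apply to them.

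When $\pi_1(M)$ is arbitrary, the same method gives:

\begin{thm}\label{th2}
Let $M$ be any closed K\"ahler surface with $\kappa(M)\ge0$, and let $b_2^+(N)=0$. Let $Z$ be a closed spin $4$-manifold with a homomorphism $\pi_1(Z)\to\Z_4$ whose reduction mod $2$ defines a flat real line bundle $\ell$ with $H^2(Z;\ell)=0$. Then $Y(M\# N\# Z)\le Y(M)$, and equality holds if $Y(N)\ge0$ and $Y(Z)\ge0$.
\end{thm}

For $Z=S^4$ this is Sung's theorem without the restriction on $b_2^+(M)$. It also contains Theorems 1 and 2 of \cite{IMN}, and for $b_2^+(M)>1$ it is close to what their argument gives. We do not settle Question \ref{ques} in full: we do not know whether the hypothesis on the covers of $M$, or the spin condition, can be removed from Theorem \ref{th1}.

To prove Theorem \ref{th1} we pass to a cover with a large number $n$ of connected sum necks, in which the part coming from $Z$ has $b_2^+=r\ll n$. Each neck can be reglued by an element of ${\rm Pin}(2)$ without changing the metric, and it can be cut at a bounded cost in $\int s^2$. A theorem of Borsuk-Ulam type produces a solution for some gluing in which only $O(r+1)$ necks are disturbed. The cost disappears after division by $n$.

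The twisted equations we use are Nakamura's \cite{nak}. The idea of regluing long necks along a path is taken from Bauer \cite{bauer}, and the deformation from transmission to spectral boundary conditions from B\"ar and Ballmann \cite{BB}. The curvature estimate is LeBrun's \cite{lb1,lb2}. The use of $K$-theory Euler classes follows Vick \cite{vick}, Stolz \cite{stolz} and Furuta \cite{furuta}.

\section{Basic formulae and a reduction}\label{basic}

Write $f_-=\max(-f,0)$. Recall that $Y(X)>0$ if and only if $X$ has a metric of positive scalar curvature. Otherwise
$$Y(X)^2=\inf_g\int_X(s_g)_-^2\,dV_g$$
(see \cite{lb3,sung}). We also need the behavior under surgery.

\begin{thm}[\cite{koba,GL,PY}]\label{surgery}
If $Y(X_1)\le0\le Y(X_2)$, then $Y(X_1\# X_2)\ge Y(X_1)$. If $X'$ is obtained from a $4$-manifold $X$ by surgery of codimension at least $3$, then $Y(X')\ge\min(Y(X),0)$, and $Y(X)>0$ implies $Y(X')>0$.
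\end{thm}

Thus only the upper bounds in Theorems \ref{th1} and \ref{th2} need proof. For these we may assume that $M$ is minimal, by moving the copies of $\overline{\C P^2}$ into $N$. We may also assume $b_1(N)=0$, since surgery along a basis of $H_1(N;\mathbb Q)$ preserves the rational intersection form. By Donaldson's theorem \cite{don}, $N$ has a Spin$^c$ structure whose first Chern class $E$ satisfies $E^2=-b_2(N)$.

Let $\omega$ be a K\"ahler form. Since $K^2\ge0$ and $K\cdot[\omega]\ge0$, the class
$$K_t=K+t[\omega]$$
has positive square for $t>0$. Put $X=(M\# N)\# Z$, and let $C=[-1,1]\times S^3$ be the neck joining $M\# N$ to $Z$. Choose a closed $2$-form $\xi$ on $X$ which represents $2\pi[\omega]$ and vanishes on $C$ and on the $Z$ side. It suffices to prove
\begin{equation}\label{goal}
I(g,t):=\int_X\big(s_g-\sqrt8\,t|\xi^+|\big)_-^2\,dV_g\ \ge\ 32\pi^2K_t^2
\end{equation}
for every metric $g$ and every $t>0$. Indeed, if $s_g>0$ then $I(g,t)=0$ for small $t$, so (\ref{goal}) gives $Y(X)\le0$. Letting $t\to0$ then gives $Y(X)^2\ge32\pi^2K^2$.

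\section{Seiberg-Witten equations with partly cut necks}\label{analysis}

Let $\Omega$ be a compact oriented $4$-manifold, possibly disconnected, obtained by cutting a closed manifold along disjoint parametrized $3$-spheres. We call these spheres \emph{necks}. Each neck $e$ gives two boundary components $S'_e$ and $S''_e$, where $S'_e$ has the boundary orientation of $S^3$. Boundary values of spinors and pull-backs of $1$-forms are denoted by $\Phi',\Phi''$ and $a',a''$. Unmarked norms are $L^2$ norms.

Each component of $\Omega$ carries one of two structures.
\begin{itemize}
\item A Spin$^c$ structure, with a connection $A_0$ on its determinant line bundle.
\item A spin structure twisted by a flat bundle with group $\Z_4=\langle j\rangle$, where $j$ is the quaternionic structure on spinors. On such a component all forms take values in the associated real line bundle $\ell$, and $A_0$ stands for the flat connection. Since $j$ anticommutes with $i$, Clifford multiplication by $ia$ is defined for such forms $a$.
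\end{itemize}
On collars of the boundary both structures are identified with the untwisted spin structure, and $A_0$ is trivial. The quaternions therefore act on spinors there. Spinor bundles of different metrics are identified in the usual way.

\begin{defn}
Fix $L>2$. A {\em gluing datum} consists of a metric on $\Omega$ which is smooth across the necks, a smooth function $\chi:\Omega\to[0,1]$, and quaternions $u_e\in\C\cup\C j$ with $|u_e|\le1$. We require that every neck with $|u_e|<1$ be {\em long}: the collars of $S'_e$ and $S''_e$ begin with round cylinders $[0,L]\times S^3$ on which $\chi=0$. We put $\sigma_e=|u_e|$ if $u_e\in\C$ and $\sigma_e=-|u_e|$ if $u_e\in\C j$. The neck is {\em cut} if $u_e=0$.
\end{defn}

Consider the $L^2_1$ one-forms whose pull-backs to the boundary spheres are coclosed for the round metric. Among them let $\mathcal A$ be the orthogonal complement of the closed ones, for a fixed inner product. Any $L^2_1$ form acquires coclosed pull-backs after adding some $df$ with $f\in L^2_2$. Hence $d$ maps $\mathcal A$ isomorphically onto the closed subspace $dL^2_1\subset L^2$.

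Let $P_\pm$ be the positive and negative spectral projections of the Dirac operator of the round $S^3$. Let $Q_\pm$ be those of $*d$ on coclosed $1$-forms. Both operators are invertible. On $a\in\mathcal A$ and on positive spinors $\Phi\in L^2_1$ we impose, at each neck,
\begin{equation}\label{bc}
\begin{aligned}
Q_-a'&=\sigma_eQ_-a'',&\qquad Q_+a''&=\sigma_eQ_+a',\\
P_-\Phi'&=u_eP_-\Phi'',& P_+\Phi''&=\bar u_eP_+\Phi'.
\end{aligned}
\end{equation}
For $|u_e|=1$ this says $a'=\sigma_ea''$ and $\Phi'=u_e\Phi''$. At a cut neck the two sides are decoupled. The conditions describe the kernel of a surjective operator which is affine in $(u_e,\sigma_e)$. They therefore define a smooth Hilbert bundle over any family of data in which the metric, $\chi$, $u_e$ and $\sigma_e$ vary smoothly.

Call a $2$-form \emph{admissible} if it is $F=F_0+da$, where $F_0$ is smooth, closed and zero near $\partial\Omega$, and $a$ satisfies (\ref{bc}). Its class is $[F]=[F_0]\in H^2(\Omega)=H^2(\Omega,\partial\Omega)$. By Stokes' theorem,
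$$\int_\Omega da\wedge da=\sum_e(1-\sigma_e^2)\big(\langle Q_+a',*dQ_+a'\rangle-\langle Q_-a'',*dQ_-a''\rangle\big),$$
and every term is nonnegative. Consequently
\begin{equation}\label{forms}
\|da\|^2\le2\|d^+a\|^2,\qquad \|F^+\|^2\ge\int_\Omega F\wedge F\ge[F]^2.
\end{equation}

On the Spin$^c$ components choose maps to $S^1$ which represent a basis of $H^1(\,\cdot\,;\Z)$ and equal $1$ on the collars. Let $\theta$ range over the real span of the corresponding closed $1$-forms, and put $A=A_0-i(\theta+a)$. We always divide by the lattice of gauge transformations generated by these maps, so that $\theta$ ranges over a torus $\mathbb T$. The Weitzenb\"ock formula reads
\begin{equation}\label{weitz}
\|D_A\Phi\|^2=\|\nabla_A\Phi\|^2+\int_\Omega\Big(\frac s4|\Phi|^2+2\langle iF_A,q(\Phi)\rangle\Big)+\sum_eB_e.
\end{equation}
Here $q(\Phi)$ is the usual self-dual form, normalized so that $|q(\Phi)|=|\Phi|^2/\sqrt8$, and
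$$B_e=\langle\Phi',\mathcal D_{a'}\Phi'\rangle-\langle\Phi'',\mathcal D_{a''}\Phi''\rangle,\qquad \mathcal D_a=\nu^{-1}\cdot D_A-\nabla_{A,\nu},$$
where $\nu$ is the unit normal pointing out of the $S'_e$ side. The operator $\mathcal D_a$ is tangential. All terms in (\ref{weitz}) are continuous in the $L^2_1$ topology.

If $|u_e|=1$, then $u_e$ intertwines $\mathcal D_{a''}$ and $\mathcal D_{a'}$, so $B_e=0$. On a long neck $\mathcal D_0$ is the round Dirac operator. The part of $B_e$ which does not involve $a$ is then
$$(1-|u_e|^2)\big(\langle P_+\Phi',\mathcal D_0P_+\Phi'\rangle-\langle P_-\Phi'',\mathcal D_0P_-\Phi''\rangle\big)\ge0.$$
It follows that $\|\Phi\|_{L^2_1}\le{\rm const}\,(\|D_{A_0}\Phi\|+\|\Phi\|)$. Together with (\ref{forms}), this shows that $D_{A_0}$ and $d^+$ are semi-Fredholm under (\ref{bc}). Their indices are thus constant in connected families.

Let $\eta$ be a smooth closed $2$-form which is supported in the Spin$^c$ components and vanishes on the collars. Put
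$$F_0=iF_{A_0}+\eta,\qquad F=F_0+da,\qquad w=(s-\sqrt8|\eta^+|)_-.$$
We study the equations
\begin{equation}\label{sw}
D_A\Phi=0,\qquad F^+=\chi\,q(\Phi)
\end{equation}
subject to (\ref{bc}). They define a smooth map from $L^2_1$ to $L^2$. Its derivative in $(a,\Phi)$ is a compact perturbation of $d^+\oplus D_{A_0}$, because multiplication by a fixed $L^4$ section is compact from $L^2_1$ to $L^2$.

We always assume that $\chi=1$ on the support of $w$ and on a fixed nonempty open subset of each component.

\begin{lem}\label{compact}
For every $R$ there is $L(R)$ with the following property. Consider a compact smooth family of gluing data and forms $\eta$ with $L\ge L(R)$ and $\|w\|+2\|F_0\|<R$. Then every solution of (\ref{sw}) with $\|da\|\le R$ satisfies
$$8\|F^+\|^2\le\|w\|^2,\qquad\|da\|<R,$$
and the set of all these solutions is compact.
\end{lem}

\begin{proof}
For a long neck, let $T_y$ be the union of the two cylinders of length $y$ adjacent to it. Let $\Sigma_y$ be the union of their far ends. The eigenvalues of $*d$ on coclosed forms of $S^3$ have absolute value at least $2$. Stokes' theorem and the sign of the neck term therefore give, for almost every $y\in[1,L]$,
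$$\int_{T_y}|da|^2\le2\int_{T_y}|d^+a|^2+\frac12\int_{\Sigma_y}|da|^2.$$
Averaging over $y$, we get
\begin{equation}\label{decay}
\int_{T_1}|da|^2\le2\int_{T_L}|d^+a|^2+\frac{\|da\|^2}{2(L-1)}.
\end{equation}

The form $da$ has a primitive on $T_1$ whose $L^2_1$ norm is at most a constant times $\|da\|_{L^2(T_1)}$. The coclosed parts of its boundary values are $a'$ and $a''$. We use the trace embedding $L^2_1\to L^2_{1/2}(S^3)\subset L^3(S^3)$, and Kato's inequality for $|\Phi|$. They show that the part of $B_e$ involving $a$ is bounded by
$$c\,\|da\|_{L^2(T_1)}\int_{T_1}(|\nabla_A\Phi|^2+|\Phi|^2),$$
with $c$ an absolute constant. On $T_1$ we have $s=6$ and $\eta=0$. By (\ref{weitz}) and (\ref{decay}), there are $\epsilon_0>0$ and $L(R)$ such that
\begin{equation}\label{key}
\|D_A\Phi\|^2\ge\frac12\|\nabla_A\Phi\|^2-\frac14\int w|\Phi|^2+2\int\langle F,q(\Phi)\rangle
\end{equation}
whenever $L\ge L(R)$, $\|da\|\le3R$, and $\|d^+a\|_{L^2(T_L)}\le\epsilon_0$ at every neck with $|u_e|<1$.

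A solution has $d^+a=0$ on these cylinders, so (\ref{key}) gives
$$\frac12\|\nabla_A\Phi\|^2+2\int\chi|q(\Phi)|^2\le\frac1{\sqrt2}\|w\|\Big(\int\chi|q(\Phi)|^2\Big)^{1/2}.$$
Hence $\|F^+\|^2\le\int\chi|q(\Phi)|^2\le\|w\|^2/8$, and $\|da\|<R$ by (\ref{forms}). The same inequality bounds $\|\nabla_A\Phi\|$, and it bounds the $L^4$ norm of $\Phi$ on an open subset of each component. By the Kato and Poincar\'e-Sobolev inequalities, $\Phi$ is bounded in $L^4$. So $(a,\Phi)$ is bounded in $L^2_1$.

Now take a sequence of solutions $(a_k,\Phi_k)$. After passing to a subsequence, the parameters and $\theta_k$ converge, and $(a_k,\Phi_k)$ converges weakly to a solution. Choose $(\hat a_k,\hat\Phi_k)$ satisfying the $k$-th boundary condition and converging strongly to that solution. Put $b_k=a_k-\hat a_k$ and $\psi_k=\Phi_k-\hat\Phi_k$. The product of a strongly convergent sequence and a weakly null sequence in $L^2_1$ tends to zero in $L^2$. Therefore
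$$D_{A_0-ib_k}\psi_k\to0,\qquad d^+b_k-\chi q(\psi_k)\to0\qquad\text{in }L^2.$$
For large $k$ we may apply (\ref{key}) to $(b_k,\psi_k)$. Since $\psi_k\to0$ in $L^2$, we obtain $\nabla_{A_0-ib_k}\psi_k\to0$, and so $\psi_k\to0$ in $L^4$. Then $d^+b_k\to0$. Thus $b_k\to0$ in $L^2_1$, and finally $\psi_k\to0$ in $L^2_1$.
\end{proof}

From now on, ``solution'' means a solution with $\|da\|<R$. Fredholm maps are locally proper, so the map defined by (\ref{sw}) is proper on a closed neighborhood of its zero set. All perturbations below are small, and we consider only their zeros in such a neighborhood.

Suppose that an $S^1$-equivariant Fredholm map of index $1$ has a compact zero set on which $S^1$ acts freely. Its \emph{count} is the number mod $2$ of orbits of zeros of a generic equivariant perturbation. The count is invariant under homotopies with compact zero set and free action.

Let $V$ be closed and connected, let $\fs$ be a Spin$^c$ structure of expected dimension zero, and let $x\in H^2(V;\R)$ satisfy $x^2>0$. We write $SW(V,\fs,x)\in\Z_2$ for the Seiberg-Witten invariant in the chamber of the closed perturbations $\eta$ with $c_1(\fs)+[\eta]/2\pi=x$. It is independent of $x$ if $b_2^+(V)>1$.

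\begin{lem}\label{cut}
Let $V$ be a closed manifold with one of the two structures above. Let $V^\circ$ be the complement of finitely many balls, with all boundary spheres belonging to cut necks.
\begin{itemize}
\item[(i)] On $V^\circ$, the operator $d^+$ is injective with cokernel of dimension $b_2^+(V)$, or $b_2^+(V;\ell)$ in the twisted case. The Dirac operator is Fredholm, with the same index as on $V$.
\item[(ii)] If $(V,\fs,x)$ is as above, $[F_0]=2\pi x$, and the hypotheses of Lemma \ref{compact} hold, then the count of (\ref{sw}) on $V^\circ$ is $SW(V,\fs,x)$.
\end{itemize}
\end{lem}

\begin{proof}
Pair each boundary sphere with a cap, that is, a $4$-ball of positive scalar curvature ending in a round cylinder of length $L$. Let all $u_e$ run from $0$ to $1$ through real values. At $u_e=1$, the forms $da$ are exactly the exact $L^2$ forms on $V$, and the spinors are the $L^2_1$ spinors on $V$. Thus the index of each operator on $V$ is the sum of its indices on $V^\circ$ and on the caps.

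On a cut cap both operators are injective, by (\ref{forms}) and (\ref{weitz}). Two opposite caps glue to $S^4$, where both indices vanish. Hence both operators are bijective on a cut cap, and (i) follows.

For (ii), inequality (\ref{forms}) gives $F^+\ne0$ throughout the deformation, so $S^1$ acts freely on the solutions. By Lemma \ref{compact} the count is constant. On a cut cap $w=0$, so the only solution there is zero, and it is regular. It remains to identify the count at $u_e=1$.

Deform $\chi$ linearly to $1$, and deform $a$ linearly to the coexact primitive of $da$ on $V$. The forms remain piecewise $L^2_1$ with matching pull-backs, so all $B_e$ vanish. The proof of Lemma \ref{compact} then applies with no restriction on $\|da\|$. We arrive at the ordinary equations in Coulomb gauge, whose $L^2_1$ solutions are smooth.
\end{proof}

The following blow-up formula is known (see \cite[\S3]{sung}). We include the argument to keep track of the chamber.

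\begin{lem}\label{blowup}
Let $(V,\fs,x)$ be as above. Let $b_1(N)=b_2^+(N)=0$, and let $\fs'$ be a Spin$^c$ structure on $N$ with $c_1(\fs')^2=-b_2(N)$. Then
$$SW(V\# N,\fs\#\fs',x)=SW(V,\fs,x).$$
\end{lem}

\begin{proof}
Choose $\eta$ so that $F_0=0$ on $N^\circ$, and cut the neck as in the last proof. Since $x^2>0$, the count does not change. On $N^\circ$ the operator $d^+$ is bijective and the Dirac operator has index zero. After a small equivariant perturbation, the origin is a regular zero and is the only zero with $\Phi=0$. The other orbits of zeros form a manifold of dimension $-1$, so there are none. Now apply Lemma \ref{cut}(ii) to $V$.
\end{proof}

\section{Existence of solutions}

We begin with a topological lemma. Let $\lambda$ be the complex line on which the generator $j$ of $\Z_4$ acts by $i$, and let $S(\cdot)$ denote the unit sphere.

\begin{lem}\label{top}
Let $Q$ be a closed $\Z_4$-manifold of dimension $4k+3$ with an equivariant Spin$^c$ structure, and let $\pi:Q\to S((k+1)\lambda^2)$ be equivariant. Suppose that the fixed set of $j^2$ consists of $c$ invariant circles. Suppose also that each circle has equivariantly trivial normal bundle with fiber $(2k+1)\lambda$, and is mapped by $\pi$ diffeomorphically onto the first coordinate circle $S(\lambda^2)$. Then $c$ is even.
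\end{lem}

\begin{proof}
The normal coordinates define an equivariant map from a tubular neighborhood of the circles to $(2k+1)\lambda\subset(2k+2)\lambda$. The action on the complement is free, and $S((2k+2)\lambda)$ is $(4k+2)$-connected. So the map extends equivariantly over $Q$ with no new zeros. Pulling back the Thom class, we find in $K_{\Z_4}(Q)$ that
$$(1-\lambda)^{2k+2}=(1-\lambda)\sum_{\alpha=1}^c U_\alpha,$$
where $U_\alpha$ is the Thom class of the normal bundle of the $\alpha$-th circle, extended by zero.

We push this identity forward to
$$K_{\Z_4}\big(S((k+1)\lambda^2)\big)=\Z[\lambda]\big/\big(\lambda^4-1,\ (1-\lambda^2)^{k+1}\big).$$
Two equivariant $K$-orientations of $S(\lambda^2)$ differ by a sign and a power of $\lambda$. Hence $\pi_!U_\alpha=\pm\lambda^{m_\alpha}(1-\lambda^2)^k$ for some $m_\alpha$. Now send $\lambda$ to $i$ in $\Z[i]/(2^{k+1})$. There $(1-i)^{2k+2}=0$, so
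$$(1-i)\,2^k\sum_\alpha\pm i^{m_\alpha}\equiv0\pmod{2^{k+1}}.$$
Thus $1-i$ divides a sum of $c$ units of $\Z[i]$. Each unit is $1$ modulo $1-i$, so $c$ is even.
\end{proof}

We apply this in the following situation.
\begin{itemize}
\item $V$ is closed and connected, $\fs$ has expected dimension zero, $x_0^2>0$, and $SW(V,\fs,x_0)\ne0$.
\item $U$ is a closed spin manifold of signature zero, possibly disconnected, with a flat $\Z_4$-bundle. We put $r=b_2^+(U;\ell)$.
\item $\Omega=V^\circ\sqcup U^\circ$, and every neck has $S'_e\subset V^\circ$ and $S''_e\subset U^\circ$. The necks are divided into \emph{blocks} of $h$ necks each.
\item $g$ is a metric on $\Omega$. Each neck is the middle sphere of a copy of $C=[-1,1]\times S^3$, and $g$ equals one fixed metric $g_C$ on all these disjoint copies. Their halves serve as the collars.
\item $\eta$ is a closed $2$-form on $V^\circ$ vanishing on the collars, and $x_1=c_1(\fs)+[\eta]/2\pi$.
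\end{itemize}

\begin{thm}\label{exist}
There are a gluing datum and an admissible form $F$, with $[F]/2\pi$ on the segment from $x_0$ to $x_1$, such that
$$8\|F^+\|^2\le\int_\Omega(s_g-\sqrt8|\eta^+|)_-^2\,dV_g+\Lambda h(2r+2).$$
Here $\Lambda$ depends only on $g_C$, and the left side is computed in the metric of the datum. This metric equals $g$ outside the copies of $C$. Necks in the same block have the same metric on $C$ and the same $\sigma_e$.

If $r=0$, we can take the metric to be $g$ and all $\sigma_e=1$, and omit the last term.
\end{thm}

\begin{proof}
\emph{Step 1: the family.} Choose a path of metrics $g^\mu$ on $C$, $0\le\mu\le1$, starting at $g_C$ and constant near $\partial C$, as follows. First make the metric a round product near the middle sphere. Then lengthen that product until it contains $[-L,L]\times S^3$. The second stage creates no negative scalar curvature, so $\int_C(s_{g^\mu})_-^2\,dV_{g^\mu}\le\Lambda$ with $\Lambda$ independent of $L$. During the second stage, also deform $\chi=1$ inside the product region to a function vanishing on $[-L,L]\times S^3$. Call the resulting functions $\chi^\mu$.

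Put $k=\lceil r/2\rceil$ and $G=S^1\times\Z_4$. Let $(z,j^m)\in G$ act on $W_1=\C^{2k+1}$ by $zi^m$, and on $W_2=\R^2\oplus\R^r$ by $(-1)^m$. Our parameter space is
$$\mathcal P=\{(\zeta,v)\in W_1\times S(W_2):|\zeta|\le2\}.$$
To each block assign a complex linear functional on $W_1$ and a real linear functional on $W_2$, each collection being in general position. Write $z_e(\zeta)$ and $y_e(v)$ for the functionals of the block containing $e$. At a point of $S(W_1)$ at most $2k$ of the first collection vanish. At a point of $S(W_2)$ at most $r+1$ of the second vanish. By compactness, after multiplying them by a large constant we have
\begin{equation}\label{few}
|z_e|\ge1\ \text{ and }\ |y_e|\ge1\ \text{ on all but at most $2r+2$ blocks, if }|\zeta|\ge1.
\end{equation}

Choose smooth $\beta_1,\beta_2:[0,\infty)\to[0,1]$ such that $\beta_1=0$ near $0$, $\beta_1=1$ on $[\frac13,\infty)$, $\beta_2=0$ on $[0,\frac23]$, and $\beta_2=1$ on $[1,\infty)$. Give the neck $e$ the pair $(g^\mu,\chi^\mu)$ with $\mu=1-\beta_2(|z_e|)\beta_2(|y_e|)$. Put
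$$u_e=\beta_1(|z_e|)\beta_1(|y_e|)\,\frac{z_e}{|z_e|}\cdot
\begin{cases}1&\text{if }y_e>0,\\ ij&\text{if }y_e<0,\end{cases}$$
and $u_e=0$ if $z_ey_e=0$. Outside the copies of $C$ use $g$ and $\chi=1$. This is a smooth family of gluing data. Near $\zeta=0$ it is constant, with all necks cut.

Let $\eta_0$ be a closed form on $V^\circ$, zero on the collars, with $c_1(\fs)+[\eta_0]/2\pi=x_0$. As the perturbation we use a convex combination of $\eta_0$ and $\eta$ depending on $|\zeta|$, equal to $\eta_0$ for $|\zeta|\le1$ and to $\eta$ for $|\zeta|=2$. The norms $\|w\|$ and $\|F_0\|$ are bounded independently of $L$. So we may fix $R$, and then $L$, as in Lemma \ref{compact}.

Let $z\in S^1$ multiply the spinor on $V^\circ$, and let $j$ act on $U^\circ$ by $(a,\Phi)\mapsto(-a,j\Phi)$. The action of $(z,j^m)$ on $\mathcal P$ sends $u_e$ to $zu_ej^{-m}$ and $\sigma_e$ to $(-1)^m\sigma_e$. It is therefore compatible with (\ref{bc}). Since $q(j\Phi)=-q(\Phi)$, the equations define a $G$-equivariant Fredholm map $f$ of Hilbert bundles over $\mathcal P\times\mathbb T$. Its zero set is compact.

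\emph{Step 2: the isotropy groups.} A zero with $|\zeta|=2$ proves the theorem, by Lemma \ref{compact} and (\ref{few}). So does a zero with $\Phi=0$. Indeed such a zero has $F^+=0$, and the inequality is then trivial. We suppose that there are no zeros of either kind and derive a contradiction.

At a zero with $\zeta=0$, the spinor is not identically zero on $V^\circ$. Otherwise, all necks being cut, we could replace the $U^\circ$ part by zero and obtain a zero with $\Phi=0$.

An element $(z,j^m)$ with $m$ odd moves every $v$. If $\zeta\ne0$, the only nontrivial element fixing $(\zeta,v)$ is $(-1,j^2)$, and it sends $\Phi$ to $-\Phi$. If $\zeta=0$, an element fixing the spinor on $V^\circ$ has $z=1$. So near the zero set the only nontrivial isotropy group is generated by $\iota=(1,j^2)$. Its fixed set is $\{\zeta=0,\ \Phi|_{U^\circ}=0\}$.

\emph{Step 3: transversality.} Near $\zeta=0$, the map $f$ is the product of the cut problems on $V^\circ$ and $U^\circ$. By Lemma \ref{cut}(i), $d^+$ on $U^\circ$ is injective, and we may identify a complement of its image with $\R^r\subset W_2$. The Dirac operator on $U^\circ$ has index zero and commutes with the complex structure $j$. We make three small equivariant perturbations, multiplied by a cutoff function of $|\zeta|$ which equals $1$ near $0$.
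\begin{itemize}
\item Perturb the problem on $V^\circ$ so that its zeros form $c$ regular free $S^1$-orbits. By Lemma \ref{cut}(ii), $c$ is odd.
\item Make the Dirac operator on $U^\circ$ invertible by adding a finite rank operator which commutes with $j$.
\item Add a small multiple of the $\R^r$-component of $v$ to the curvature equation on $U^\circ$.
\end{itemize}
An $\iota$-fixed zero now has $a|_{U^\circ}=0$ and $v\in S(\R^2)$. The map is transverse to zero at these points, and near them it does not depend on $\zeta$. Elsewhere $G$ acts freely. A further generic equivariant perturbation, supported away from the fixed set, therefore makes the zero set a closed $G$-manifold $\hat Q$.

The circle acts freely on $\hat Q$, and $Q=\hat Q/S^1$ is a closed $\Z_4$-manifold of dimension
$$2(2k+1)+(r+1)-r=4k+3.$$
The coordinate $v$ gives an equivariant map $Q\to S(W_2)\subset S((k+1)\lambda^2)$. The fixed set of $j^2$ consists of $c$ copies of $S(\R^2)$, each with trivial normal bundle $W_1=(2k+1)\lambda$.

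\emph{Step 4: the tangent bundle.} In $KO_G(\hat Q)$, the class of $T\hat Q$ is the pull-back of $T(\mathcal P\times\mathbb T)$ plus the index of the linear family $d^+\oplus D_{A_0-i\theta}$. Since $\mathcal P$ retracts equivariantly onto $\{\zeta=0\}$, this index can be computed with all necks cut. There it is the sum of the following terms:
\begin{itemize}
\item a complex class, from the Dirac operator on $V^\circ$;
\item a trivial class, from $d^+$ on $V^\circ$;
\item the class $-\R^r$, from $U^\circ$.
\end{itemize}
The last term cancels the summand $\R^r$ in $TS(W_2)\oplus\R=\lambda^2\oplus\R^r$. Thus $TQ$ is equivariantly stably complex, and $Q$ has an equivariant Spin$^c$ structure. Lemma \ref{top} says that $c$ is even, which is a contradiction.

\emph{Step 5: the case $r=0$.} Omit $v$, take $W_1=\C$, $z_e=\zeta$ and $y_e=1$, and use the group $S^1\times\langle j^2\rangle$. For $|\zeta|\ge1$ the metric is $g$ and all $\sigma_e=1$. A zero with $\Phi=0$ must have $|\zeta|>1$, by (\ref{forms}) and $x_0^2>0$. So a zero of either kind in Step 2 gives the stronger conclusion. If there is none, Steps 2--4 yield a closed orientable surface $Q$ with an involution which has an odd number $c$ of fixed points. This is impossible, because $c$ is congruent mod $2$ to the Euler characteristic of $Q$.
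\end{proof}

\section{Proof of Theorem \ref{th1}}

We use the notation of Section \ref{basic}. Fix $g$ and $t>0$; we must prove (\ref{goal}). Let $\Lambda$ be the constant of Theorem \ref{exist} for $g|_C$. Extend the metric on the half of $C$ facing $Z$ over a $4$-ball, and let $\Lambda'$ be $\int s_-^2$ over this ball.

The finite quotients of $\pi_1(M)$ have unbounded order, so arbitrarily large prime powers divide their orders. Fix such a prime power $h$. Fix $\epsilon\in(0,1)$ and a spin cover $Z'$ of degree $m$ with $b_2(Z')\le\epsilon m$. The signature is multiplicative under covers, so $Z$ and $Z'$ have signature zero.

There are connected regular covers $\tilde M\to M$ of arbitrarily large degree $n$ divisible by $h$. By Sylow's theorem the deck group contains a subgroup $\Gamma$ of order $h$. Let
$$V=\tilde M\# nN$$
be the induced cover of $M\# N$. Write $n/h=Jm+m'$ with $0\le m'<m$, and put
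$$U=\Gamma\times\big(JZ'\sqcup m'S^4\big),$$
where the multiples denote disjoint copies. We give $U$ the trivial $\Z_4$-bundle. Then
$$2r=hJ\,b_2(Z')\le\epsilon n.$$

Cut $X$ along the middle sphere of $C$. Let $V^\circ$ and the punctured copies of $Z'$ be the corresponding covers of the two sides, with the lifted metric. For the punctured copies of $S^4$ use the ball above. Both $V^\circ$ and $U^\circ$ have $n$ boundary spheres, freely permuted by $\Gamma$. Pair them equivariantly, and take the $\Gamma$-orbits as blocks. Let $\eta$ be the lift of $t\xi$. Then
$$\int_\Omega(s-\sqrt8|\eta^+|)_-^2\le nI(g,t)+hm\Lambda'.$$

Let $E_1,\dots,E_n\in H^2(V;\Z)$ be the classes $E$ in the $n$ copies of $N$. Choose signs $\varepsilon_i$ whose sum over each $\Gamma$-orbit is $\delta$, where $\delta\in\{0,1\}$ has the parity of $h$. Let $\fs$ be the connected sum of the conjugate of the canonical Spin$^c$ structure of $\tilde M$ with the structures on the copies of $N$ having classes $\varepsilon_iE_i$. Writing tildes for lifts, we have
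$$c_1(\fs)=\tilde K+\sum_i\varepsilon_iE_i.$$
Take $x_0=\tilde K_t$. It lies in the same component of the positive cone as $[\tilde\omega]$ when $b_2^+(\tilde M)=1$. By Taubes' theorem \cite{taubes} the invariant of $\tilde M$ is $\pm1$ in this chamber. Lemma \ref{blowup} gives $SW(V,\fs,x_0)\ne0$. Also $x_1=\tilde K_t+\sum\varepsilon_iE_i$.

Theorem \ref{exist} now provides a gluing datum and an admissible form $F$ with
$$\frac{[F]}{2\pi}=\tilde K_t+T\sum_i\varepsilon_iE_i\qquad\text{for some }T\in[0,1]$$
and
$$8\|F^+\|^2\le nI(g,t)+hm\Lambda'+\Lambda h(\epsilon n+2).$$
The metric and the numbers $\sigma_e$ of this datum are $\Gamma$-invariant. The average $\bar F$ of $F$ over $\Gamma$ is therefore admissible, and $\|\bar F^+\|\le\|F^+\|$. Its class is $2\pi(\tilde K_t+\frac{T\delta}{h}\sum_iE_i)$. By (\ref{forms}),
$$\|F^+\|^2\ge[\bar F]^2\ge4\pi^2n\Big(K_t^2-\frac{b_2(N)}{h^2}\Big).$$
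Combining the two inequalities and dividing by $n$, we obtain
$$32\pi^2\Big(K_t^2-\frac{b_2(N)}{h^2}\Big)\le I(g,t)+\Lambda h\epsilon+\frac{h(m\Lambda'+2\Lambda)}{n}.$$
The constants $\Lambda$ and $\Lambda'$ depend only on $g$. Let $n\to\infty$, then $\epsilon\to0$, and finally $h\to\infty$. This gives (\ref{goal}) and completes the proof.

\section{Proof of Theorem \ref{th2}}

Take $V=M\# N$ and $U=Z$, joined by a single neck. The signature of $Z$ equals its $\ell$-twisted signature, which is zero, and $r=0$.

Extend $\ell$ trivially over the rest of $X$, and regard $K_t$ and $E$ as classes in $H^2(X;\ell)$. Let a superscript $+$ denote the $g$-self-dual harmonic part. Following LeBrun \cite{lb1}, we replace $E$ by $-E$ if necessary, so that $K_t^+\cdot E^+\ge0$. Choose $\fs$ as before with $c_1(\fs)=K+E$, and put $x_0=K_t$ and $\eta=t\xi$.

The last assertion of Theorem \ref{exist} gives a closed $\ell$-valued $L^2$ form $F$ on $X$ with $8\|F^+\|^2\le I(g,t)$. Its class is $2\pi(K_t+TE)$ for some $T\in[0,1]$. Hence
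$$I(g,t)\ge32\pi^2(K_t^++TE^+)^2\ge32\pi^2(K_t^+)^2\ge32\pi^2K_t^2,$$
which is (\ref{goal}).

\begin{rmk}
The proofs of (\ref{goal}) use only that $(M,\omega)$ is symplectic with $K^2\ge0$ and $K\cdot[\omega]\ge0$. So the bound $Y(M\# N\# Z)\le-4\sqrt2\pi\sqrt{K^2}$ holds for such $M$ under the remaining hypotheses of either theorem.
\end{rmk}

\section{Proof of Corollary \ref{cor}}

We show that $Z$ is negligible. L\"uck's theorem \cite{luck} says that $b_2/\text{degree}$ tends to $b_2^{(2)}$ along any descending chain of finite index normal subgroups with trivial intersection. Applied to a finite spin cover, it settles (i).

For (ii) it is then enough to find a finite spin cover. We may assume that $\pi_1(Z)$ is residually a finite $2$-group. By L\"uck's theorem there is a regular cover $Z'$ whose deck group $\Delta$ is a $2$-group with $b_2(Z')<|\Delta|$.

We claim that the intersection form of $Z'$ is even. Suppose that $x\cdot x$ is odd for some $x\in H_2(Z';\Z)$. For $\gamma\in\Delta$ we have $x\cdot\gamma x=x\cdot\gamma^{-1}x$. If $\gamma$ has order two, then $x\cdot\gamma x$ is even, since $\gamma$ freely permutes the points of $\Sigma\cap\gamma\Sigma$ for a generic surface $\Sigma$ representing $x$. So $\sum_\gamma(x\cdot\gamma x)\gamma$ has odd augmentation, and it is a unit in the local ring $\Z_2[\Delta]$. The intersection matrix of the $|\Delta|$ classes $\gamma x$ is therefore invertible mod $2$. This contradicts $b_2(Z')<|\Delta|$.

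It follows that $w_2(Z')$ lies in ${\rm Ext}(H_1(Z';\Z),\Z_2)$. It is thus pulled back from a finite abelian quotient of $\pi_1(Z')$, and it vanishes on the corresponding cover.

\section{Examples}\label{examples}

Let $M$ be as in Theorem \ref{th1}. Connected sums of negligible manifolds are negligible, since copies of their covers can be assembled into a cover of the sum. The following examples can therefore be combined freely.

Let $Z$ be any oriented circle bundle over a closed oriented aspherical $3$-manifold $B$. It is spin, and shrinking the fibers shows that $Y(Z)\ge0$. Its pull-back to a finite cover $B'$ has $b_2\le2b_1(B')$ by the Gysin sequence. By geometrization, $\pi_1(B)$ is residually finite \cite{hempel} and the $L^2$-Betti numbers of $B$ vanish \cite{LL}. So $Z$ is negligible by L\"uck's theorem, and $Y(M\# Z)=Y(M)$.

Next let $B$ be the exterior of a non-split boundary link with two components in $S^3$, and let
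$$Z=\partial(B\times D^2).$$
This spin manifold is obtained from $S^4$ by surgeries along $0$-spheres and circles, so it has positive scalar curvature. We have $\pi_1(Z)=\pi_1(B)$ and $b_2(Z;\ell)=2b_2(B;\ell)$ for every flat real line bundle $\ell$, and likewise in finite covers. The results of \cite{hempel,LL} apply to $B$, so $Z$ is negligible and
$$Y(M\# Z\#\cdots\# Z)=Y(M).$$
On the other hand, $\pi_1(B)$ maps onto the free group $F_2$, inducing an isomorphism on $H_1$. Every $\ell$ comes from $F_2$, and $H^1(F_2;\ell)$ injects into $H^1(B;\ell)$. Since $B$ has Euler characteristic zero,
$$b_2^+(Z;\ell)=b_2(B;\ell)=b_1(B;\ell)-b_0(B;\ell)\ge1$$
for every $\ell$. Thus $Z$ is indefinite with all real rank one coefficients.

Finally, the bound on $b_2(Z')$ cannot simply be dropped. Let $M$ be a blow-up of an elliptic surface over a torus with positive holomorphic Euler characteristic and no multiple fibers. Then $\pi_1(M)=\Z^2$ and $Y(M)=0$. By Kreck's classification \cite{kreck}, $M$ is stably diffeomorphic to a blow-up of $S^2\times T^2$. Hence $Y(M\# k(S^2\times S^2))>0$ for large $k$.

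\end{document}
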